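\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\title[Pseudodifferential operators as smooth vectors]{Pseudodifferential operators as smooth vectors: which manifolds admit a Cordes characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\fr}[1]{{\mathfrak{#1}}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{{\em Proof}: }
\newcommand{\cqd}{\hfill$\Box$\medskip}
\begin{document}

\begin{abstract}
Given a closed connected manifold $M$ of dimension $n\geq2$, let $\Psi^0(M)$ denote H\"ormander's algebra of pseudodifferential operators of order zero. Following Cordes' description of the Heisenberg-smooth operators, Taylor showed that $\Psi^0(S^n)$ consists of the operators with smooth orbit under the conformal group. We determine when such a description exists, allowing every finite-dimensional Lie group and every unitary representation. Up to a finite-dimensional enlargement of $L^2(M)$, it exists if and only if $T^*M\setminus0$ is symplectomorphic to the punctured cotangent bundle of a compact rank one symmetric space. For representations generated by differential operators, it exists if and only if $M$ is diffeomorphic to such a space. The proof extracts from the group action a covering of a minimal real nilpotent orbit by $T^*M\setminus0$. We also show that no Lie group characterizes H\"ormander's class $S^0_{1,0}$ or the SG class on $\R^n$, or the classical operators on $M$.
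\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq2$, equipped with a smooth positive density. Let $\Psi^0(M)$ denote the algebra of pseudodifferential operators on $L^2(M)$ whose local symbols satisfy
\begin{equation}\label{horm}
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}\langle\xi\rangle^{-|\beta|},\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.
\end{equation}
For $k\geq0$, let $\Psi^0_k(M)$ be the algebra on $L^2(M)\oplus\C^k$ spanned by $\Psi^0(M)\oplus0$ and the rank one operators $u\langle v,\cdot\rangle$, with $u,v\in C^\infty(M)\oplus\C^k$. Thus $\Psi^0_0(M)=\Psi^0(M)$.

All Lie groups in this paper are finite-dimensional, and all representations and actions on C$^*$-algebras are strongly continuous. Given a unitary representation $\pi$ of a Lie group $G$ and a bounded operator $A$, consider the mapping
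\begin{equation}\label{orb}
G\ni g\longmapsto\pi(g)A\pi(g)^{-1}.
\end{equation}

\begin{df}
We write $\h(\pi)$ for the algebra of all $A$ such that \eqref{orb} is $C^\infty$ in norm. An algebra of operators has a {\em Cordes characterization} if it equals $\h(\pi)$ for some $G$ and some $\pi$.
\end{df}

The model is Cordes' theorem \cite{C,book}: for the Schr\"odinger representation of the Heisenberg group, $\h(\pi)$ consists of the operators $a(x,D)$ with $a$ and all its derivatives bounded. Melo and Merklen \cite{MM} extended it to symbols with values in a commutative unital separable C$^*$-algebra, and deduced that case of a conjecture of Rieffel. Cabral and Melo \cite{CaM} later proved the conjecture for all unital C$^*$-algebras. For the class \eqref{horm}, Taylor \cite{T} obtained a Cordes characterization of $\Psi^0(S^n)$ with $G=SO_e(n+1,1)$. The rotation group does not suffice \cite{CM}.

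Each of these results concerns a group chosen in advance. We ask for which manifolds a suitable group exists at all. The answer involves the compact rank one symmetric spaces $S^n$, $\R P^n$, $\C P^m$, ${\mathbb H}P^m$ and ${\mathbb O}P^2$, which we call {\em rank one spaces}.

\begin{thm}\label{t}
The following conditions on $M$ are equivalent.
\begin{enumerate}
\item[(i)] For some $k\geq0$, $\Psi^0_k(M)$ has a Cordes characterization.
\item[(ii)] For some $k\geq0$, $\Psi^0_k(M)$ is the set of smooth vectors for an action of a Lie group by $*$-automorphisms on its norm closure.
\item[(iii)] $T^*M\setminus0$ is symplectomorphic to $T^*X\setminus0$ for some rank one space $X$.
\end{enumerate}
If $M$ is a rank one space, one may take $k=0$. The Lie algebra of any group as in {\em (i)} or {\em (ii)} has one of
\begin{equation}\label{list}
\begin{gathered}
\fr{so}(n+1,1),\quad\fr{so}(n+1,2),\quad\fr{sl}(n+1,\R),\\
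\fr{sl}(\tfrac n2+1,\C),\quad\fr{sl}(\tfrac n4+1,{\mathbb H}),\quad\fr e_{6(-26)}\ \ (n=16)
\end{gathered}
\end{equation}
as a quotient, and each of these algebras occurs.
\end{thm}

The symplectomorphism in (iii) is not required to be homogeneous, or to satisfy any estimate. Even so, very few manifolds qualify.

\begin{cor}\label{c1}
If $\Psi^0(M)$ has a Cordes characterization, then $\pi_1(M)$ has order at most two, and the universal cover of $M$ has the integral cohomology ring of a simply connected rank one space. In dimensions two and three, $\Psi^0(M)$ has a Cordes characterization if and only if $M$ is $S^n$ or $\R P^n$.
\end{cor}

\begin{cor}\label{c2}
We have $\Psi^0(M)=\h(\pi)$ for a representation $\pi$ whose infinitesimal generators are differential operators if and only if $M$ is diffeomorphic to a rank one space.
\end{cor}

The same method applies on Euclidean space, where the subject began.

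\begin{thm}\label{trn}
Let $n\geq2$, and let $w(x)=1$ (H\"ormander's class) or $w(x)=\langle x\rangle$ (the SG class). The algebra of all $a(x,D)$ on $L^2(\R^n)$ with
\begin{equation}\label{sg}
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\leq C_{\alpha\beta}\,w(x)^{-|\alpha|}\langle\xi\rangle^{-|\beta|}
\end{equation}
is not the set of smooth vectors for any action of a Lie group by $*$-automorphisms on its norm closure. In particular, it has no Cordes characterization.
\end{thm}

Section~\ref{s2} treats the rank one spaces. This part is in the spirit of \cite{T} and overlaps with it. Our main contribution is the converse. Since (i) clearly implies (ii), we need to derive (iii) from (ii). In Section~\ref{s3}, a high-frequency limit turns the abstract action into a transitive Hamiltonian action on $T^*M\setminus0$. That symmetries of a pseudodifferential algebra induce canonical transformations is an idea of Duistermaat and Singer \cite{DS}, who dealt with classical operators and order-preserving isomorphisms. Here there is no homogeneity to begin with. It is recovered in Section~\ref{s4}, where we show that $T^*M\setminus0$ covers a nilpotent orbit and prove Theorem~\ref{trn}. This step resembles Boothby's description of homogeneous complex contact manifolds (see \cite{Be}). Section~\ref{s5} determines the possible orbits and proves the corollaries. Section~\ref{s6} shows that (iii) implies (i). Section~\ref{s7} answers a question of Melo about classical operators, and extends the positive results to C$^*$-algebra-valued symbols.

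The integer $k$ absorbs the index of a Fourier integral operator. We do not decide whether it can always be taken to be zero, nor whether (iii) forces $M$ to be diffeomorphic to $X$. The symbolic calculus \cite{H,Z} is used freely.

\section{Spheres and Projective Spaces}\label{s2}

We use Beals' criterion \cite{B,CoM} in the following form. An operator which is bounded on every Sobolev space $H^s(M)$, together with all its iterated commutators with first-order differential operators, belongs to $\Psi^0(M)$.

\begin{lem}\label{crit}
Let $\pi$ be a unitary representation of $G$ on $L^2(M)$. Suppose that the elements of $C^\infty(M)$ are smooth vectors, and that each $P_Y=-i\,d\pi(Y)$, $Y\in\g$, acts on them as a classical pseudodifferential operator of order one, with principal symbol $p_Y$. Define $\mu:T^*M\setminus0\to\g^*$ by $\mu(z)(Y)=p_Y(z)$. If $\mu$ is an injective immersion, then $\h(\pi)=\Psi^0(M)$. Adding $k$ copies of the trivial representation to $\pi$ gives $\Psi^0_k(M)$.
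\end{lem}

\pf Let $P_1,\dots,P_N$ correspond to a basis of $\g$. Being homogeneous and injective, $\mu$ does not vanish. Hence $L=1+\sum P_j^2$ is elliptic, and the space of $C^m$ vectors of $\pi$ is $H^m(M)$. By integrating the derivative of $t\mapsto\pi(\exp tY)T\pi(\exp(-tY))u$, for $u\in C^\infty(M)$, one sees that a bounded $T$ is in $\h(\pi)$ exactly when it preserves $C^\infty(M)$ and its iterated commutators with the $P_j$ are $L^2$-bounded. In particular, $\Psi^0(M)\subset\h(\pi)$.

Say that an operator has order $m$ if it maps $H^s$ continuously to $H^{s-m}$ for all $s$. Let $T\in\h(\pi)$. Both $T$ and $T^*$ preserve the $C^m$ vectors, so $T$ has order zero. So do its iterated commutators with the $P_j$. By the Leibniz rule, $B=[T,L]$ has order one and $[B,L]$ has order two. For $R_t=(L+t)^{-1}$ we have $[R_t,T]=BR_t^2+R_t[B,L]R_t^2$. The formula $L^{-1/2}=c\int_0^\infty t^{-1/2}R_t\,dt$ then gives
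\[
[L^{-1/2},T]=\tfrac12BL^{-3/2}+c\int_0^\infty t^{-1/2}R_t[B,L]R_t^2\,dt .
\]
The norm of $R_t[B,L]R_t^2$ from $H^s$ to $H^{s+2}$ is $O((1+t)^{-1})$. Thus $[L^{-1/2},T]$ has order $-2$. It follows that $[L^{1/2},T]$ has order $0$ and $[P_jL^{-1/2},T]$ has order $-1$.

Fix a continuous linear map $a\mapsto Q(a)$ from $C^\infty(S^*M)$ to classical operators of order zero, such that $Q(a)$ has principal symbol $a$ and $Q(1)=I$. The map $q=\mu/|\mu|$ embeds $S^*M$ in $\R^N$, and we have just seen that each $[Q(q_j),T]$ has order $-1$. For $v\in\R^N$ and $0\leq t\leq1$, put $E_t=Q(e^{itv\cdot q})$. The symbolic calculus gives
\[
\frac d{dt}(E_{1-t}TE_t)=iE_{1-t}[T,Q(v\cdot q)]E_t+S_t,
\]
where both terms on the right have order $-1$, with norms bounded by polynomials in $|v|$. Integrating in $t$, we get the same for $[T,Q(e^{iv\cdot q})]$. Every $a\in C^\infty(S^*M)$ is $f\circ q$ for some $f\in C_c^\infty(\R^N)$. By Fourier inversion, $[Q(a),T]$ has order $-1$.

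Every classical $P$ of order one is $Q(a)L^{1/2}$ plus an operator of order zero. Hence $[P,T]$ has order zero. By the Jacobi identity, its iterated commutators with the $P_j$ are sums of operators of the same form, so $[P,T]\in\h(\pi)$. We may therefore iterate, and Beals' criterion gives $T\in\Psi^0(M)$. The last assertion follows because the space of smooth vectors of $\pi$ is $C^\infty(M)$.\cqd

A rank one space $X$ is a quotient $G/Q$, where $G$ is $SO_e(n+1,1)$ for the sphere, $SL(m+1,{\mathbb K})$ for ${\mathbb K}P^m$ with ${\mathbb K}=\R,\C,{\mathbb H}$, and $E_{6(-26)}$ for ${\mathbb O}P^2$. The subgroup $Q$ is parabolic, with abelian nilradical $\fr n$. Let $\pi$ be the natural representation on half-densities. Its generators are first-order differential operators. Identifying $\g^*$ with $\g$, we have $T^*X=G\times_Q\fr n$ and, up to sign, $\mu[g,Y]=\Ad(g)Y$.

The isometries in $G$ are transitive on unit covectors, and $Q$ contains the dilations of $\fr n$. So $G$ is transitive on $T^*X\setminus0$, and $\mu$ is a covering of an adjoint orbit. It is also injective. For the sphere, $gQ$ is the only zero of the conformal vector field $\Ad(g)Y$. For ${\mathbb K}P^m$, it is the range of the rank one matrix $\Ad(g)Y$. For ${\mathbb O}P^2$, the orbit is simply connected, as noted after Lemma~\ref{min} below. Therefore $\h(\pi)=\Psi^0(X)$.

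The remaining algebra in \eqref{list} comes from the Kepler problem \cite{GSK}. Let $\Lambda=(-\Delta+(n-1)^2/4)^{1/2}$ on $S^n\subset\R^{n+1}$. The universal cover of $SO_e(n+1,2)$ acts conformally on $\R\times S^n$. It acts unitarily on the solutions $e^{-it\Lambda}\Lambda^{-1/2}u$ of the conformal wave equation, normed by $\|u\|_{L^2}$. In terms of $u$, the generators are classical operators of order one. Up to sign, their principal symbols are
\[
|\xi|,\qquad x_j|\xi|,\qquad\xi_j,\qquad x_i\xi_j-x_j\xi_i .
\]
These determine $(x,\xi)$ smoothly, so Lemma~\ref{crit} applies again.

In all these examples, $\mu$ is a symplectomorphism of $T^*X\setminus0$ onto an adjoint orbit, which is a closed cone in $\g\setminus0$.

\section{A Moment Map at Infinity}\label{s3}

In this section and the next, $\Psi$ denotes either $\Psi^0_k(M)$, in which case we put $w=1$, or one of the algebras of Theorem~\ref{trn}, in which case $M=\R^n$. We assume that $\Psi$ is the set of smooth vectors for an action of $G$ on its norm closure. We may take $G$ connected and simply connected.

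Let $\delta_Y$, $Y\in\g$, be the generators of the action. Fix a Euclidean norm and a basis of $\g$, and write $\delta_I$ for a product of $|I|$ generators taken from the basis. The seminorms $\|\delta_IA\|$ make $\Psi$ a Fr\'echet space. By the closed graph theorem, they define its usual topology.

Put $\Omega=T^*M\setminus0$, $r(x,\xi)=w(x)|\xi|$ and $d_t(x,\xi)=(x,e^t\xi)$. The manifold $\Omega$ is connected. Give it a complete Riemannian metric invariant under the $d_t$: any such metric if $M$ is closed, and $w^{-2}dx^2+|\xi|^{-2}d\xi^2$ if $M=\R^n$. The {\em standard chart} at $z=(x,\xi)$ is
\[
\kappa_z(y,\eta)=(x+\epsilon_0w(x)y,\ \xi+\epsilon_0|\xi|\eta),\qquad|(y,\eta)|<1,
\]
where $\epsilon_0$ is small and fixed. If $M$ is closed, we use here a finite atlas. In these charts the metric is uniformly equivalent to the Euclidean one, and the transition maps are bounded in $C^\infty$. The symplectic form $\omega$ is the canonical one times a constant comparable to $r(z)$. We set $\|a\|_l=\sup_z\|a\circ\kappa_z\|_{C^l}$.

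Fix a free ultrafilter on the positive integers, and let $\lim$ denote the limit along it. Let $\mathcal B$ be the algebra of bounded sequences $A=(A_j)$ in the Fr\'echet space $\Psi$. Write $A\equiv B$ if $\lim\|A_j-B_j\|=0$. If $a_j$ is a local symbol of $A_j$, put
\[
\sigma(A)(x,\xi)=\lim a_j(x,j\xi).
\]
By the symbol estimates, the limit exists locally in $C^\infty$ on $\Omega$. It does not depend on the coordinates. For $a\in C_c^\infty(\Omega)$, let $\Op(a)\in\mathcal B$ be the sequence $\Op_j(a)=a(x,D/j)$. On a closed manifold it is defined with a partition of unity, and extended by zero on $\C^k$.

The symbolic calculus gives the following facts.
\begin{enumerate}
\item[(S1)] The map $\sigma$ is a $*$-homomorphism, and $\sigma(\Op(a))=a$. For each $l$ there is a continuous seminorm $q$ on $\Psi$ with $\|\sigma(A)\|_l\leq\lim q(A_j)$. For each $q$ there are $l$ and $C$ with $\lim q(\Op_j(a))\leq C\|a\|_l$ for all $a\in C_c^\infty(\Omega)$.
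\item[(S2)] We have $\lim\|\Op_j(a)\|=\sup|a|$ and $A\Op(a)\equiv\Op(a)A\equiv\Op(\sigma(A)a)$.
\item[(S3)] The sequence $ij[A_j,\Op_j(a)]$ is in $\mathcal B$, and its image under $\sigma$ is the Poisson bracket $\{\sigma(A),a\}$.
\end{enumerate}
For the products in (S2) and (S3), note that $j\Op_j(a)$ is bounded among operators of order one. The formula for the norm is the usual one for semiclassical operators \cite[Chapter 13]{Z}.

\begin{lem}\label{fields}
There is a Lie algebra homomorphism $Y\mapsto V_Y$ from $\g$ to the symplectic vector fields on $\Omega$ with the following properties. For each $Y$, the fields $\kappa_z^*V_Y$, $z\in\Omega$, are bounded in $C^\infty$ on the ball of radius $1/2$. For some $C$ and $m$,
\begin{equation}\label{key}
\|a\|_1\leq C\sum_{|I|\leq m}\sup|V_Ia|,\qquad a\in C_c^\infty(\Omega).
\end{equation}
\end{lem}

\pf Each $\delta_Y$ is continuous on $\Psi$, so it acts on $\mathcal B$. It respects $\equiv$, because generators of isometric groups satisfy Landau's inequality
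\[
\|\delta_YA_j\|^2\leq4\|A_j\|\,\|\delta_Y^2A_j\|.
\]
Given $a\in C_c^\infty(\Omega)$, choose $\chi\in C_c^\infty(\Omega)$ with $\chi a=a$. Apply $\delta_Y$ to $\Op(a)\equiv\Op(\chi)\Op(a)$ and use (S2). We get
\begin{equation}\label{egorov}
\delta_Y\Op(a)\equiv\Op(V_Ya)
\end{equation}
for a unique $V_Ya\in C_c^\infty(\Omega)$. By (S2), $\sigma$ also respects $\equiv$, so $V_Ya=\sigma(\delta_Y\Op(a))$. Thus $V_Y$ is a derivation of $C_c^\infty(\Omega)$ which commutes with conjugation, that is, a real vector field. By \eqref{egorov}, $Y\mapsto V_Y$ is a homomorphism.

Applying $\delta_Y$ to $A\Op(a)\equiv\Op(\sigma(A)a)$ shows that $\sigma(\delta_YA)=V_Y\sigma(A)$ for all $A\in\mathcal B$. We use this for $A_j=ij[\Op_j(b),\Op_j(a)]$. The Leibniz rule and (S3) give
\[
V_Y\{b,a\}=\{V_Yb,a\}+\{b,V_Ya\},
\]
so $V_Y$ is symplectic.

By (S1) and the continuity of $\delta_Y$, for each $l$ there is an $l'$ with $\|V_Ya\|_l\leq C\|a\|_{l'}$. Taking for $a$ a coordinate function of a standard chart times a fixed cutoff gives the uniform bounds. Finally, since the $\|\delta_IA\|$ define the topology of $\Psi$, (S1) gives
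\[
\|a\|_1\leq C\lim\sum_{|I|\leq m}\|\delta_I\Op_j(a)\|.
\]
By \eqref{egorov} and (S2), this is \eqref{key}.\cqd

The $V_Y$ are bounded for a complete metric, so they are complete. By Palais' theorem \cite{Pa}, $G$ acts smoothly on $\Omega$, with $\exp tY$ acting as the flow of $-V_Y$. Let $B_\epsilon$ be the closed ball of radius $\epsilon$ in $\g$.

\begin{lem}\label{trans}
For each $\epsilon>0$ there is a $c>0$ such that $\exp(B_\epsilon)z$ contains the ball of radius $c$ about $z$, for every $z\in\Omega$. In particular, $G$ is transitive. The maps $\g\ni Y\mapsto V_Y(z)\in T_z\Omega$ have right inverses bounded uniformly in $z$.
\end{lem}

\pf Choose a compact symmetric neighborhood $U$ of the identity with $U^2\subset\exp(B_\epsilon)$. Choose a nonnegative smooth $f$ on $G$, supported in $U$, with integral one. Suppose $y\notin\exp(B_\epsilon)z$. Then $Uy$ and $Uz$ are disjoint. Take $b\in C_c^\infty(\Omega)$ with $0\leq b\leq1$, equal to $1$ on $Uz$ and to $0$ on $Uy$. Using left Haar measure, put
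\[
a(\zeta)=\int_Gf(g)\,b(g^{-1}\zeta)\,dg .
\]
Then $a(z)=1$ and $a(y)=0$. Each $\sup|V_Ia|$ is bounded by the $L^1$ norm of a derivative of $f$. By \eqref{key}, $a$ has a Lipschitz constant depending only on $\epsilon$. This bounds the distance from $y$ to $z$ from below. All orbits are therefore open, and there is only one.

Suppose the last assertion fails. By Lemma~\ref{fields}, there are points $z_i$ such that the $\kappa_{z_i}^*V_Y$ converge in $C^\infty$ to a Lie algebra of fields $W_Y$ which do not span at the origin. For small $\epsilon$, consider the endpoints of the time-one trajectories of $W_Y$ from the origin, for $Y\in B_\epsilon$. They lie in an orbit of dimension less than $2n$ of a local action of $G$, so they form a null set. But the first assertion passes to the limit, since $B_\epsilon$ is compact. So they cover a neighborhood of the origin, a contradiction.\cqd

For $\eta\in\g^*$, let $\beta_\eta$ denote the skew form $(Y,Z)\mapsto\eta([Y,Z])$. Its rank is the dimension of the coadjoint orbit $G\eta$.

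\begin{lem}\label{moment}
The action has an equivariant moment map $\mu:\Omega\to\g^*$, with
\begin{equation}\label{size}
C^{-1}r\leq|\mu|\leq Cr .
\end{equation}
Let $\Gamma$ be the closure of $\R_+\mu(\Omega)$ in $\g^*\setminus0$. For each $\eta\in\Gamma$, the orbit $G\eta$ has dimension $2n$, and $0$ lies in its closure.
\end{lem}

\pf Let $\theta_Y$ be the closed one-form which is locally the differential of a Hamiltonian for $V_Y$. Then $|\theta_Y|\leq Cr$. The generator $E$ of the dilations is bounded, so
\[
p_Y=\int_{-\infty}^0\theta_Y(E)\circ d_t\,dt
\]
converges and $|p_Y|\leq Cr$. By Cartan's formula, the integral from $-t$ to $0$ has differential $\theta_Y-d_{-t}^*\theta_Y$. This tends to $\theta_Y$ locally uniformly as $t\to\infty$. Thus $V_Y=\{p_Y,\cdot\}$. The function $\{p_Y,p_Z\}-p_{[Y,Z]}$ is constant and is $O(r)$, so it vanishes. Hence $\mu(z)(Y)=p_Y(z)$ is equivariant.

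Up to sign, $\beta_{\mu(z)}$ is the pullback of $\omega$ by $Y\mapsto V_Y(z)$. By Lemmas~\ref{fields} and~\ref{trans}, it has exactly $2n$ nonzero singular values, all comparable to $r(z)$. This gives the lower bound in \eqref{size}. These singular values are then comparable to $|\mu(z)|$. By continuity, $\beta_\eta$ has rank $2n$ for every $\eta\in\Gamma$.

By \eqref{size}, there is a $t$ with $|\mu(d_{-t}z)|\leq|\mu(z)|/2$ for all $z$. The distance from $z$ to $d_{-t}z$ is bounded. By Lemma~\ref{trans}, there is a compact $U\subset G$ such that $d_{-t}z\in Uz$ for all $z$. So $\min_{g\in U}|g\eta|\leq|\eta|/2$ holds on $\mu(\Omega)$, and hence on $\Gamma$. Since $\Gamma$ is $G$-invariant, we may iterate.\cqd

\section{Reduction to a Nilpotent Orbit}\label{s4}

Let $\s=\fr k\oplus\fr p$ be a Cartan decomposition of a noncompact simple real Lie algebra. Let $\vartheta$ be the Cartan involution, and $KAN$ an Iwasawa decomposition of the adjoint group. We identify $\s^*$ with $\s$ by the Killing form $(\cdot,\cdot)$. Let $\s_\gamma$ be the root space of the highest restricted root. We call the orbit $\OO$ of a nonzero $e\in\s_\gamma$ a {\em minimal orbit}. Since $N$ fixes $e$ and $A$ rescales it, $\OO=\R_+\times\Sigma$, where $\Sigma=Ke$.

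The next lemma is a form of the Kostant--Sekiguchi correspondence for these orbits (compare \cite{K}). We include a proof.

\begin{lem}\label{min}
Suppose $\dim\OO=2n\geq4$.
\begin{enumerate}
\item[(a)] $\Sigma$ is the tautological circle bundle over a closed $K_\C$-orbit $F\subset\PP(\fr p_\C)$. Thus $F$ is the flag manifold of highest weight lines in an irreducible summand of $\fr p_\C$. Its complex dimension is $n-1$.
\item[(b)] $\pi_1(\OO)$ is finite, and the commutator subgroup of $K$ is transitive on $\Sigma$.
\item[(c)] On $\Sigma$, the first Chern class of the symplectic manifold $\OO$ is, up to sign, the pullback of $c_1(F)$.
\end{enumerate}
\end{lem}

\pf Rescale $e$ so that $e$, $f=-\vartheta e$ and $h=[e,f]$ form an $\fr{sl}_2$-triple. Put $e'=h+i(e+f)\in\fr p_\C$. An element of $K$ which fixes $e$ or $e'$ fixes the whole triple, so $\Sigma\cong Ke'$.

The elements $e$ and $e'$ are conjugate in $\fr{sl}(2,\C)$. Hence the complex adjoint orbit of $e'$ has complex dimension $2n$. By \cite{KR}, $K_\C e'$ has half that dimension. The group $\exp t(e-f)$ multiplies $e'$ by all complex numbers of modulus one. So $K[e']$ and $K_\C[e']$ both have real dimension $2n-2$. The first is compact and the second is connected, so they coincide. This proves (a).

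The manifold $F$ is simply connected, and the Euler class of $\Sigma\to F$ is nonzero. So $\pi_1(\Sigma)$ is finite. The commutator subgroup of $K$ is transitive on $F$. If it were not transitive on $\Sigma$, its orbits would be sections of the bundle. This proves (b).

For $Y,Z\in\fr k$, the symplectic form at $e$ takes the value $(e,[Y,Z])=\frac12(e-f,[Y,Z])$. The Fubini--Study form at $[e']$ is a multiple of $([e',\bar e'],[Y,Z])$, and $[e',\bar e']=-4i(e-f)$. So the restriction of the symplectic form to $\Sigma$ is a nonzero multiple of the pullback of the Fubini--Study form. Thus $T\OO|_\Sigma$ is the sum of the pullback of $TF$ and a symplectic plane bundle. The latter contains the generator of the circle action, so it is trivial.\cqd

For $\s=\fr e_{6(-26)}$, $\fr p_\C$ is a fundamental representation of $F_4$. The Euler class then generates $H^2(F;\Z)$, so $\OO$ is simply connected. This is the fact used in Section~\ref{s2}, since the nilradical $\fr n$ there contains $\s_\gamma$.

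We return to the action of $G$ on $\Omega$.

\begin{lem}\label{simple}
There is a noncompact simple quotient $\s$ of $\g$ such that $\Gamma$ contains a minimal orbit $\OO\subset\s^*\subset\g^*$. Its dimension is $2n$.
\end{lem}

\pf Let $\fr i$ be maximal among the ideals of $\g$ annihilated by some element of $\Gamma$. Put $\s=\g/\fr i$ and $\Gamma_0=\Gamma\cap\s^*$.

Suppose that $\fr a/\fr i$ is a nonzero abelian ideal of $\s$. Take $\eta\in\Gamma_0$ and $Y\in\fr a$. Then
\[
\eta\circ e^{t\ad Y}=\eta+t\,\eta\circ\ad Y
\]
lies in $\Gamma$ for all $t$. If $\eta\circ\ad Y$ were nonzero, it would belong to the closed cone $\Gamma$. It annihilates $\fr a$, so this would contradict maximality. Hence $\eta([\fr a,\g])=0$, and all points of $G\eta$ have the same restriction to $\fr a$. That restriction is zero by Lemma~\ref{moment}, which again contradicts maximality. So $\s$ is semisimple. It is noncompact, since $0$ lies in the closure of a nonzero orbit.

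By maximality, $\Gamma_0$ spans $\s^*\cong\s$. Take a generic $H$ in a positive Weyl chamber. The eigenspace of the largest eigenvalue $\nu>0$ of $\ad H$ is the highest restricted root space of one simple factor. Some $\eta\in\Gamma_0$ has a nonzero component $e$ in that space, and $e$ is the limit of $\exp(-t\nu)\Ad(\exp tH)\eta$ as $t\to\infty$. Thus $e\in\Gamma_0$. By maximality once more, $\s$ is that simple factor. The dimension is given by Lemma~\ref{moment}.\cqd

By Levi's theorem, we may lift $\s$ to a subalgebra of $\g$. Let $K_1$ be the connected subgroup of $G$ with Lie algebra $[\fr k,\fr k]$. It is compact, by Weyl's theorem. By Lemma~\ref{min}, $\dim K_1e=2n-1$.

\medskip
{\em Proof of Theorem~\ref{trn}}: Suppose $M=\R^n$. The point $e$ is a limit of positive multiples of points of $\mu(\Omega)$, and orbit dimension is lower semicontinuous. So some $K_1$-orbit in $\Omega$ has dimension at least $2n-1$. Since $\Omega$ is connected and noncompact, that orbit has codimension one.

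By Mostert's theorem \cite{Mo}, either $\Omega$ is the product of an orbit and a line, or $\Omega/K_1$ is a closed half-line. The first case is impossible, because $\Omega\cong S^{n-1}\times\R^{n+1}$ has only one end. In the second case, use a $K_1$-invariant norm on $\g^*$, so that $|\mu|$ is a function on the half-line. The curves $t\mapsto d_tz$ and $t\mapsto d_{-t}z$ leave every compact set as $t\to\infty$, so both project to curves tending to the end of the half-line. By \eqref{size}, $|\mu|$ tends to both $\infty$ and $0$ at that end. This is a contradiction.\cqd

From now on, $M$ is closed.

\begin{lem}\label{cover}
There is a finite symplectic covering $\Omega\to\OO$.
\end{lem}

\pf Choose points $d_{t_i}z_i$, with $r(z_i)=1$, at which $\mu/|\mu|$ tends to $e/|e|$. The maps $\exp(-t_i)\,\mu\circ d_{t_i}$ are equivariant moment maps for the fields $d_{t_i}^*V_Y$. Dilations are isometries, so these maps and fields satisfy \eqref{size} and the uniform bounds of Lemmas~\ref{fields} and~\ref{trans}, with constants independent of $i$.

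Pass to a subsequence along which they converge locally in $C^\infty$, and along which $z_i$ converges. The limiting fields are bounded and span every tangent space. So they define a transitive action of $G$. The limiting map $\mu_\infty$ is an equivariant moment map for it, and its image meets $\R_+e$. Hence $\mu_\infty$ is a symplectic covering of $\OO$. It is finite by Lemma~\ref{min}.\cqd

\section{The Possible Orbits}\label{s5}

Let $F$ be as in Lemma~\ref{min}, put $d=n-1=\dim_\C F$, and let $b_i$ be the Betti numbers of $F$. By Lemma~\ref{cover}, $\pi_1(M)$ is finite. For $n\geq3$ we have $\pi_1(\Omega)=\pi_1(M)$. The universal cover $\widetilde\Sigma$ is then homotopy equivalent to the cosphere bundle of the closed simply connected manifold $\widetilde M$. It is also a circle bundle over $F$, whose Euler class $u$ is a nonzero rational multiple of the hyperplane class. Cohomology has integer coefficients unless otherwise stated.

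\begin{lem}\label{top}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] $F$ is not a projective space.
\item[(b)] $c_1(F)$ is a rational multiple of the hyperplane class.
\item[(c)] If $d$ is even, then $b_{2j}=1$ for $0\leq2j<d$.
\item[(d)] If $d$ is odd, then $H^{n-2}(\widetilde\Sigma)$ is torsion-free and $H^n(\widetilde\Sigma)$ has order $1+b_{n-2}$.
\end{enumerate}
\end{lem}

\pf The Gysin sequence of the cosphere bundle shows that $H^i(\widetilde M)\to H^i(\widetilde\Sigma)$ is bijective for $i\leq n-2$ and injective for $i=n-1$. It also gives $H^n(\widetilde\Sigma)=\Z/\chi\Z$, where $\chi$ is the Euler characteristic of $\widetilde M$.

The cohomology of $F$ is free and lies in even degrees. By the Gysin sequence of the circle bundle, $H^{2j+1}(\widetilde\Sigma)$ and $H^{2j+2}(\widetilde\Sigma)$ are the kernel and cokernel of
\[
u:H^{2j}(F)\longrightarrow H^{2j+2}(F).
\]
By the hard Lefschetz theorem, this map is injective for $2j<d$. Hence $\widetilde M$ has no cohomology in odd degrees less than $n$, and $H^{2j}(\widetilde M)$ has rank $b_{2j}-b_{2j-2}$ for $2j\leq n-2$.

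If $n$ is odd, Poincar\'e duality shows that $\widetilde M$ is a rational homology sphere. This gives (c). If $n$ is even, the torsion of $H^i(\widetilde M)$ is isomorphic to that of $H^{n-i+1}(\widetilde M)$, and one of these degrees is odd. So there is no torsion. Adding the ranks gives $\chi=1+b_{n-2}$, which proves (d). In both cases $H^n(\widetilde\Sigma)\neq0$, so $\widetilde\Sigma$ is not $S^{2n-1}$. This gives (a).

Finally, $T\Omega$ has a Lagrangian subbundle, so it is the complexification of a real bundle and $2c_1(T\Omega)=0$. By Lemmas~\ref{cover} and~\ref{min}, $c_1(F)$ pulls back to zero in the rational cohomology of $\Sigma$. This gives (b).\cqd

\begin{lem}\label{class}
The algebra $\s$ belongs to the list \eqref{list}.
\end{lem}

\pf We go through Cartan's classification \cite[Chapter X]{He}, taking into account the isomorphisms in low rank. The table lists every algebra with $d\geq1$ outside the families \eqref{list}, apart from the complex ones of types $B$, $D$, $E$, $F$, $G$. We write $Q_m$ for a quadric, and $Gr$, $LG$, $OG$ for the ordinary, Lagrangian and (connected) orthogonal Grassmannians. The last column names the part of Lemma~\ref{top} which fails when $n\geq3$.
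{\small
\[
\begin{array}{l|l|l|l}
\s&F&d&\text{excluded by}\\\hline
\fr{su}(p,1),\ p\geq2&\PP^d&p-1&\text{(a)}\\
\fr{sp}(m,\R),\ m\geq3&\PP^d&m-1&\text{(a)}\\
\fr{sp}(m,\C),\ m\geq2&\PP^d&2m-1&\text{(a)}\\
\fr{su}(p,q),\ p\geq q\geq2,\ p\geq3&\PP^{p-1}\times\PP^{q-1}&p+q-2&\text{(b) or (c)}\\
\fr{so}(p,q),\ p\geq q\geq3,\ p\geq4&Q_{p-2}\times Q_{q-2}&p+q-4&\text{(b) or (c)}\\
\fr{sp}(p,q),\ p\geq q\geq1,\ p\geq2&\PP^{2p-1}\times\PP^{2q-1}&2p+2q-2&\text{(b) or (c)}\\
\fr{so}^*(2m),\ m\geq5&Gr(2,m)&2m-4&\text{(c): }b_4=2\\
\fr g_{2(2)}&\PP^1\times\PP^1&2&\text{(b)}\\
\fr f_{4(4)}&LG(3,6)\times\PP^1&7&\text{(b)}\\
\fr e_{6(2)},\ \fr e_{7(-5)},\ \fr e_{8(-24)}&\text{products with }\PP^1&10,\ 16,\ 28&\text{(c): }b_2=2\\
\fr e_{6(6)}&LG(4,8)&10&\text{(c): }b_6=2\\
\fr f_{4(-20)},\ \fr e_{6(-14)}&OG(5,10)&10&\text{(c): }b_6=2\\
\fr e_{7(7)}&Gr(4,8)&16&\text{(c): }b_4=2\\
\fr e_{7(-25)}&E_6/P_1&16&\text{(c): }b_8=2\\
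\fr e_{8(8)}&OG(8,16)&28&\text{(c): }b_6=2
\end{array}
\]}

In the three rows with parameters $p$ and $q$, the hyperplane class has bidegree $(1,1)$. The bidegrees of $c_1(F)$ are $(p,q)$, $(p-2,q-2)$ and $(2p,2q)$. So (b) forces $p=q$. But then $d\geq4$ is even and $b_2\geq2$, contradicting (c). For $\fr g_{2(2)}$, the hyperplane class is $(3,1)$ and $c_1(F)=(2,2)$. For $\fr f_{4(4)}$, they are $(1,1)$ and $(4,2)$.

If $n=2$, the only entry in the table is $\fr{su}(2,1)$. There $\Sigma=S^3$, so $\Omega$ would be simply connected. This does not happen for a closed surface.

It remains to consider complex $\s$ of type $B_m$ with $m\geq3$, of type $D_m$ with $m\geq4$, or of exceptional type. Here $\OO$ is the complex minimal nilpotent orbit and $d$ is odd. The highest root is a fundamental weight, so $\OO$ is simply connected. We use Juteau's computation of the Gysin sequence \cite{J}. The Schubert basis of $H^*(F)$ is indexed by the long roots, and the long simple roots index the basis of $H^{n-2}(F)$. The group $H^n(\OO)$ is the fundamental group of the root system generated by the long simple roots.

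In types $D_m$, $E_6$, $E_7$, $E_8$, this group has order $4,3,2,1$, whereas $1+b_{n-2}\geq5$. This contradicts (d).

In types $B_m$, $F_4$, $G_2$, let $\alpha$ and $\alpha'$ be the adjacent long and short simple roots. Let $\nu\in\{2,3\}$ be the ratio of their squared lengths. The class indexed by the long root $\alpha+\nu\alpha'$ lies in $H^{n-4}(F)$, and $\alpha$ is the only long simple root below $\alpha+\nu\alpha'$. By the Chevalley formula, as written in \cite{J}, $u$ maps this class to $\pm\nu$ times the class indexed by $\alpha$. Since $u$ is injective in this degree, its cokernel $H^{n-2}(\OO)$ has torsion. This contradicts (d) again.\cqd

We can now prove that (ii) implies (iii). If $n=2$, the finiteness of $\pi_1(M)$ shows that $M$ is $S^2$ or $\R P^2$. Let $n\geq3$. For each $\s$ in \eqref{list}, Section~\ref{s2} provides an adjoint orbit symplectomorphic to $T^*X\setminus0$, with $X$ a rank one space. In the examples $X=G/Q$, it contains $\fr n\setminus0\supset\s_\gamma\setminus0$, so it equals $\OO$. For $\fr{so}(n+1,2)$, it is a closed cone in $\s\setminus0$, so it meets $\s_\gamma$ by the last argument in the proof of Lemma~\ref{simple}. Since $\dim\s_\gamma=1$ in this case, it equals $\pm\OO$. The sign is irrelevant, because $\xi\mapsto-\xi$ reverses the symplectic form.

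By Lemma~\ref{cover}, $\Omega$ is therefore a symplectic covering of $T^*X\setminus0$. For $n\geq3$, such a covering is the punctured cotangent bundle of a connected covering of $X$, which is again a rank one space. This proves (iii).

\medskip
{\em Proof of Corollary~\ref{c1}}: The case $n=2$ was just treated. For $n\geq3$, (iii) gives $\pi_1(M)\cong\pi_1(X)$. By the Gysin sequence, the rings $H^*(\widetilde M)$ and $H^*(\widetilde X)$ agree in degrees at most $n-2$. Both vanish in degree $n-1$. Poincar\'e duality then determines the products of top degree. For $n=3$, Perelman's theorem shows that $M$ is $S^3$ or $\R P^3$. The converse is contained in Section~\ref{s2}.\cqd

{\em Proof of Corollary~\ref{c2}}: Sufficiency was shown in Section~\ref{s2}. Suppose $\h(\pi)=\Psi^0(M)$ and each $P_Y=-i\,d\pi(Y)$ is a differential operator. Its commutators with smooth functions are bounded, so its order is at most one. Then $V_Y$ is the Hamiltonian field of its principal symbol. So the action on $\Omega$ is the cotangent lift of an action on $M$, and $\mu$ is homogeneous. Thus $\mu_\infty=\mu$ in Lemma~\ref{cover}.

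The compact group $K_1$ is transitive on $\OO/\R_+$, hence on its connected covering $S^*M$. For a $K_1$-invariant metric, the isometry group of $M$ is then transitive on unit tangent vectors. By Wang's classification \cite{W}, a compact connected manifold with this property is a rank one space.\cqd

\section{Quantization of Symplectomorphisms}\label{s6}

We now assume (iii). Let $\Phi$ be a symplectomorphism from $\Omega$ to $\Omega'=T^*X\setminus0$. Both manifolds have finite fundamental group. We write $d_t$ for the dilations and $\ell=\log|\xi|$ on either of them.

Symplectomorphic cones need not be homogeneously symplectomorphic \cite{Co}. We show instead that $\Phi$ can be made to commute with one dilation. This is related to the conformal symplectizations studied in \cite{ChM}.

\begin{lem}\label{per}
There are a $\tau>0$ and a symplectomorphism $\Omega\to\Omega'$ which commutes with $d_\tau$.
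\end{lem}

\pf Each manifold has two ends, and only the end $\ell\to-\infty$ has a neighborhood of finite volume. So $\Phi$ preserves the ends. Choose $c$ such that $\ell<c$ on $\Phi(\{\ell\leq1\})$. The function $m(s)=\inf\{\ell(\Phi z):\ell(z)\geq s\}$ is finite and nondecreasing, and tends to $\infty$ with $s$.

Each $\Phi_t=d_t\Phi d_{-t}$ is a symplectomorphism. If $0\leq t\leq\tau$ and $\ell(z)\geq\tau-1$, then
\[
\ell(\Phi_tz)\geq t+m(\tau-1-t)\geq\min\{\tau/2+m(-1),\ m(\tau/2-1)\}.
\]
Choose $\tau>2$ so that the right side exceeds $c+1$.

Since $H^1(\Omega';\R)=0$, the isotopy $\Phi_t\Phi^{-1}$ is generated by a Hamiltonian $H_t$. Multiply $H_t$ by a smooth function equal to $0$ for $\ell\leq c$ and to $1$ for $\ell\geq c+1$. The new flow exists for $0\leq t\leq\tau$, since near each end its vector field agrees with a complete one. Let $\Phi'$ be $\Phi$ followed by its time-$\tau$ map. Then $\Phi'=\Phi$ on $\{\ell\leq1\}$ and $\Phi'=\Phi_\tau$ on $\{\ell\geq\tau-1\}$. Hence $\Phi'd_\tau=d_\tau\Phi'$ on $\{|\ell|\leq1\}$.

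Put $D=\Phi'(\{\ell\geq0\})=\Phi(\{\ell\geq0\})$. Then $\Phi'(\{\ell\geq\tau\})=d_\tau D\subset D$. So $\Phi'$ maps $\{0\leq\ell<\tau\}$ bijectively onto $D\setminus d_\tau D$. The latter is a fundamental domain for $d_\tau$, because $D$ contains a neighborhood of the upper end and misses a neighborhood of the lower one. The $d_\tau$-equivariant extension of this bijection is the required map.\cqd

Replace $\Phi$ by this map, and put $\lambda=e^\tau$.

\begin{lem}\label{fio}
There is an operator $J$, bounded from $H^s(M)$ to $H^s(X)$ for every $s$, such that $J^*J-I$ and $JJ^*-I$ are pseudodifferential operators of order $-1$, and
\[
J\Psi^0(M)J^*\subset\Psi^0(X),\qquad J^*\Psi^0(X)J\subset\Psi^0(M).
\]
\end{lem}

\pf Let $\theta$ and $\theta'$ be the canonical one-forms, and write $\Phi^*\theta'-\theta=dS$. The function $S\circ d_\tau-\lambda S$ is constant. Adding a constant to $S$, we make it zero.

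We use compactly microlocalized semiclassical Fourier integral operators associated with the graph of $\Phi$ and the primitive $S$ \cite[Chapter 8]{GS}. Their kernels are finite sums of integrals
\[
h^{-(n+N)/2}\int_{\R^N}e^{i\varphi(x,y,v)/h}a(x,y,v)\,dv ,
\]
where $\varphi$ parametrizes part of the graph and has critical values given by $S$. The Maslov bundle has locally constant transition functions, determined by a class in $H^1(\Omega;\Z)=0$. So it has a parallel unit section. Using this section and the Liouville half-density, we regard principal symbols as functions on $\Omega$.

Every element of $C_c^\infty(\Omega)$ is a principal symbol, and these operators are uniformly $L^2$-bounded. Suppose $E_h$ and $E'_h$ have principal symbols $b$ and $b'$. For $a\in C_c^\infty(\Omega')$, the product $E_h^*\,a(x,hD)E'_h$ is a semiclassical pseudodifferential operator with principal symbol $\bar b\,b'\,(a\circ\Phi)$. This holds uniformly for $a$ in bounded sets, and the analogous statement holds with $M$ and $X$ exchanged.

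Replacing $h$ by $h/\lambda$ replaces $\varphi$ by $\lambda\varphi$. Since $\Phi$ commutes with $d_\tau$ and $S\circ d_\tau=\lambda S$, the new phase belongs to the same graph and the same primitive. Signatures of Hessians are unchanged, so $d_\tau$ multiplies the parallel Maslov section by a constant. Consequently, if $E_h$ has principal symbol $b$, then $E_{h/\lambda}$ is in the same class and has principal symbol $c\,(b\circ d_{-\tau})$, where $|c|=1$ and $c$ does not depend on $b$.

Choose a real $\chi\in C_c^\infty(\Omega)$ such that the functions $\chi_j=\chi\circ d_{-j\tau}$, $j\in\Z$, have sum one. Let $E_h$ have principal symbol $\chi$. Multiply it on both sides by $\psi(h\sqrt{-\Delta})$, where $\psi\in C_c^\infty(0,\infty)$ equals one on a sufficiently large interval. This changes its kernel by $O(h^\infty)$ in $C^\infty$. Put
\[
J_j=c^{-j}E_{\lambda^{-j}},\qquad J=\sum_{j\geq0}J_j .
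\]
Each $J_j$ is localized on both sides at frequencies comparable to $\lambda^j$. By almost orthogonality, $J$ is bounded on every Sobolev space.

Let $A\in\Psi^0(X)$. There is an $m_0$ such that, for $|i-j|>m_0$, the kernel of $J_i^*AJ_j$ is $O(\lambda^{-N\max(i,j)})$ in $C^N$ for every $N$. These terms add up to a smoothing operator.

Now fix $m$ with $|m|\leq m_0$, and let $h=\lambda^{-j}$. Between the frequency cutoffs, $A$ is a semiclassical operator with symbol bounded in $C_c^\infty(\Omega')$, up to an $O(h^\infty)$ smoothing error. So $J_{j+m}^*AJ_j$ is, up to such an error, a semiclassical operator with symbol bounded in $C_c^\infty(\Omega)$. The sum of these operators over $j$ belongs to $\Psi^0(M)$.

For $A=I$, the symbol of $J_{j+m}^*J_j$ in the unscaled variables is $\chi_{j+m}\chi_j$, up to a term smaller by a factor $\lambda^{-j}$. Summing over $j$ and $m$ gives $1$ modulo a symbol of order $-1$. The same argument applies with $M$ and $X$ exchanged.\cqd

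The operators $J$ and $J^*$ are Fredholm, and their kernels consist of smooth functions. Let $\Pi$ be the orthogonal projection onto $\ker J$. Since $\Psi^0(M)$ is closed under the holomorphic functional calculus, it contains $(J^*J+\Pi)^{-1/2}$. Put $k=\dim\ker J^*$ and $l=\dim\ker J$. The partial isometry $J(J^*J+\Pi)^{-1/2}$ extends to a unitary
\[
U:L^2(M)\oplus\C^k\longrightarrow L^2(X)\oplus\C^l
\]
which maps $\ker J$ onto $\C^l$ and $\C^k$ onto $\ker J^*$. By Lemma~\ref{fio}, $U\Psi^0_k(M)U^*=\Psi^0_l(X)$. The algebra on the right has a Cordes characterization, by Section~\ref{s2}. This proves (i), and Theorem~\ref{t} is established.

\section{Classical and C$^*$-Algebra-Valued Symbols}\label{s7}

Melo \cite{Me} asked whether the classical operators might be characterized as in Taylor's theorem by using a larger group. No finite-dimensional group will do.

\begin{thm}
The algebra $\Psi^0_{cl}(M)$ of classical operators of order zero has no Cordes characterization, for any closed manifold $M$ of positive dimension.
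\end{thm}

\pf Suppose $\Psi^0_{cl}(M)=\h(\pi)$. By the closed graph theorem, the topology of smooth vectors is the usual Fr\'echet topology of $\Psi^0_{cl}(M)$. In that topology, the smoothing operators form a closed subspace.

The finite-rank elements of $\Psi^0_{cl}(M)$ are smoothing. They form a norm-dense $G$-invariant subspace of the compact operators. A dense invariant space of smooth vectors in a Banach representation is dense in the Fr\'echet space of all smooth vectors \cite{Po}. So every compact classical operator would be smoothing, which fails for $(1-\Delta)^{-1/2}$.\cqd

Finally, let $C$ be a separable unital C$^*$-algebra, not necessarily commutative. Let $\Psi^0(X;C)$ consist of the operators $T$ on $C^\infty(X;C)$ with the following property. Whenever $\phi$ and $\psi$ are scalar cutoffs in one, possibly disconnected, chart, $\phi T\psi=a(x,D)$ for a $C$-valued symbol satisfying \eqref{horm} in norm. The characterization of \cite{MM} then has this counterpart.

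\begin{thm}
Let $X=G/Q$ be a rank one space, with the representation $\pi$ on half-densities from Section~\ref{s2}. An adjointable operator $T$ on the Hilbert module $L^2(X)\otimes C$ has a norm-smooth orbit under conjugation by $\pi\otimes1$ if and only if $T\in\Psi^0(X;C)$.
\end{thm}

\pf By Merklen's version of the Calder\'on--Vaillancourt theorem \cite{Mk}, the elements of $\Psi^0(X;C)$ extend to bounded adjointable operators. The class is stable under commutators with the $P_Y$. So its elements have smooth orbits, as in the proof of Lemma~\ref{crit}.

Conversely, let $T$ have a smooth orbit. For each $\rho$ in the unit ball of the dual of $C$, define $T_\rho$ on $L^2(X)$ by
\[
\langle v,T_\rho u\rangle=\rho(\langle v\otimes1,T(u\otimes1)\rangle).
\]
The maps $T\mapsto T_\rho$ are contractive and equivariant. Hence the $T_\rho$ form a bounded subset of $\h(\pi)$. By Lemma~\ref{crit} and the closed graph theorem, this set is bounded in $\Psi^0(X)$.

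For $u\in C^\infty(X)$, $T(u\otimes1)$ is a smooth vector for $\pi\otimes1$. Its coefficients with respect to an eigenbasis of the elliptic operator $L$ decay rapidly in $C$. So it belongs to $C^\infty(X;C)$. In a chart, put $e_\xi(x)=e^{ix\cdot\xi}$ and
\[
a(x,\xi)=e^{-ix\cdot\xi}\,\phi(x)\,[T(\psi e_\xi\otimes1)](x).
\]
Then $\rho\circ a$ is the symbol of $\phi T_\rho\psi$, so it satisfies \eqref{horm} uniformly in $\rho$. By Taylor's formula and the Hahn--Banach theorem, $a$ is smooth in norm and satisfies \eqref{horm}. The bounded $C$-linear operators $\phi T\psi$ and $a(x,D)$ agree on all vectors $u\otimes1$ with $u$ smooth, so they are equal.\cqd

\end{document}
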